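\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\der}{{\rm d}}
\newcommand{\hd}{\hat{\rm d}}
\newcommand{\dz}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\tP}{\tilde\Psi}
\newcommand{\tm}{\tilde m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\bbR}{\mathbb R}

\begin{document}
\title{Pairs of differential equations and Weyl geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
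\maketitle
\tableofcontents

\section{Introduction}

\'Elie Cartan noticed that certain third order ODEs carry a Weyl geometry on their space of solutions, and that this geometry is always Einstein--Weyl \cite{cartan,tod}. One would like to have the same in dimension four, with a pair of PDEs on the plane in place of the ODE. Hill and Nurowski \cite[Theorem 7.10]{hn} studied this question in split signature. They found just two pairs, both with solution spaces of constant curvature.

This paper rests on one small change. Their theorem requires a whole connection to descend to the solution space. We require it only of the metric and the Weyl potential. The points of the underlying $3$-space then give null hypersurfaces which have no expansion, but which are allowed to shear.

What does one gain? First, every half conformally flat Einstein--Weyl geometry of split signature now appears, and the Einstein--Weyl case can be settled completely (Theorem \ref{ew}). Second, there are Weyl geometries which are not Einstein--Weyl, and they obey a theorem of Goldberg--Sachs type (Theorem \ref{gs}). Under a genericity assumption on the conformal structure we find all the corresponding equations, in both signatures. Their solutions are paraboloids, typically those touching two given surfaces, or planes carried by the flow of a polynomial vector field (Theorem \ref{main}). Third, in Lorentzian signature constant curvature is forced again, with no assumption on the shear, once all null directions are used (Theorem \ref{global}).

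The reader in a hurry may look at the examples of Section \ref{ex} and then at Section \ref{non}. The conformally special cases which we have not classified are listed in Remark \ref{left}.

\section{To Weyl geometries via PDEs}
\subsection{General solutions and wave operators}
By a \emph{system} we mean a pair of equations
\begin{equation}\label{sys}
z_{xx}=R(x,y,z,z_x,z_y,z_{xy})\quad\&\quad z_{yy}=T(x,y,z,z_x,z_y,z_{xy})
\end{equation}
which is compatible and has $R_sT_s\neq1$, where $s=z_{xy}$. Modulo point transformations it is a para-CR structure of type $(1,2,3)$. Its general solution is $z=\psi(x,y,a)$, with $a$ in a $4$-dimensional solution space $\cS$. Each point $(x,y,z)$ defines the hypersurface $\{a:\psi(x,y,a)=z\}$ of $\cS$.

Under Newman's metricity conditions these hypersurfaces are null for a conformal metric, which is split if $R_sT_s<1$ and Lorentzian if $R_sT_s>1$ \cite{fkn}, \cite[Theorem 8.2]{hn}. Every Lorentzian conformal metric arises in this way \cite{gknp}. The point equivalence problem is treated in \cite{gik,hn}.

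\begin{definition}\label{def}
A system \emph{defines a Weyl geometry} if there are a nondegenerate symmetric tensor $g^{ij}(a)$ and functions $b^i(a)$ such that, for all $x,y$,
\begin{equation}\label{wave}
g^{ij}\psi_i\psi_j=0,\qquad g^{ij}\psi_{ij}+b^i\psi_i=0 .
\end{equation}
The subscripts denote derivatives with respect to coordinates on $\cS$.
\end{definition}

In classical terms, $\psi$ is a functionally invariant solution of a wave equation. The pair $(g^{ij},b^i)$ is unique up to a factor. The operator in (\ref{wave}) equals $g^{ij}D_iD_j$ for a unique Weyl connection $D$ of $[g]$, and $g^{ij}D_iD_j\psi$ is the expansion of the level sets of $\psi$. So the definition says that \emph{all the hypersurfaces are null and have no expansion with respect to one Weyl connection}. This is a point invariant property. Equivalently, their expansion with respect to $g$ is a linear function of the null normal.

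\begin{remark}
Theorem 7.6 of \cite{hn} provides a metric $G=2(\theta^1\theta^2+\theta^3\theta^4)$, a $1$-form $A$, and two torsions $t^1_{23}$, $t^2_{13}$. On the hypersurfaces, given there by $\theta^4=\Omega_2=\Omega_3=0$, its structure equations imply
$$\der(\theta^1\dz\theta^2)=-A\dz\theta^1\dz\theta^2 .$$
Hence Definition \ref{def} is satisfied whenever the pair $(G,A)$ descends to $\cS$. The two torsions are, up to factors, the shears $\sigma,\ts$ introduced below. Theorem 7.10 of \cite{hn} concerns the case $\sigma\equiv\ts\equiv0$.
\end{remark}

Everything is smooth and, until Section \ref{sky}, local. The word \emph{generically} means near each point of a dense open set. In particular we may then assume that the factors of the polynomials we meet depend smoothly on $a$, with constant degrees and multiplicities.

\subsection{The structure equations}
Let $g=\om_0\om_3-\om_1\om_2$, and let $e_0,\dots,e_3$ be the dual frame. We write $\om_{ij}=\om_i\dz\om_j$, and $\Xi_{ij}=\Xi(e_i,e_j)$ for a $2$-form $\Xi$. The bundle of null directions is parametrized by
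$$\vt=\om_0+\la\om_1+\mu\om_2+\la\mu\om_3 .$$
In split signature everything is real. In Lorentzian signature $\om_0,\om_3$ are real, $\om_2=\bar\om_1$, and real directions have $\mu=\bar\la$. Each formula below has a \emph{mirror} version, obtained by exchanging $\la$ with $\mu$, $\om_1$ with $\om_2$, and letters with and without a tilde. In Lorentzian signature this is complex conjugation.

A Weyl connection is given by $1$-forms $B$, $\Gamma=\Gamma_0+\Gamma_1\la+\Gamma_2\la^2$ and $\tG=\tG_0+\tG_1\mu+\tG_2\mu^2$. Parallel transport of null directions is $\der\la=\Gamma$, $\der\mu=\tG$. Let $\der_a$ be the differential at fixed $\la,\mu$, and let $\nabla=\der_a+\Gamma\dz\partial_\la+\tG\dz\partial_\mu$. The absence of torsion reads
\begin{equation}\label{str}
\nabla\vt=(B+\tfrac12\Gamma_\la+\tfrac12\tG_\mu)\dz\vt .
\end{equation}
With $c_0=B+\frac12(\Gamma_1+\tG_1)$, $c_1=c_0-\Gamma_1$, $c_2=c_0-\tG_1$ and $c_3=2B-c_0$ this is
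\begin{equation}\label{str2}
\begin{aligned}
\der\om_0&=c_0\dz\om_0-\Gamma_0\dz\om_1-\tG_0\dz\om_2,\\
\der\om_1&=c_1\dz\om_1+\Gamma_2\dz\om_0-\tG_0\dz\om_3,\\
\der\om_2&=c_2\dz\om_2+\tG_2\dz\om_0-\Gamma_0\dz\om_3,\\
\der\om_3&=c_3\dz\om_3+\Gamma_2\dz\om_2+\tG_2\dz\om_1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{pf}
Point equivalence classes of systems defining $D$ are given by the integrable Pfaffian systems
\begin{equation}\label{leaf}
\vt=0,\qquad \der\la=\Gamma+\sigma\vt_\la,\qquad \der\mu=\tG+\ts\vt_\mu
\end{equation}
on open subsets of the bundle of null directions. Here $\sigma,\ts$ are functions of $(a,\la,\mu)$.
\end{lemma}
\begin{proof}
The map $(x,y,a)\mapsto[\psi_i\der a^i]$ is a local diffeomorphism to the bundle of null directions, so the lifted hypersurfaces foliate an open set. By (\ref{str}) and Cartan's lemma they satisfy $\der\la-\Gamma=\sigma\vt_\la+\rho\vt_\mu$ and $\der\mu-\tG=\rho\vt_\la+\ts\vt_\mu$. The function $\rho$ is a nonzero multiple of the expansion.

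Conversely, the fibres of the bundle project to surfaces $z=\psi(x,y,a)$ in the leaf space of (\ref{leaf}), and $\psi_i\der a^i$ is a multiple of $\vt$. The forms $\vt,\vt_\la,\vt_\mu,\vt_{\la\mu}$ are independent. So, after a linear change of $x,y$, the functions $\psi,\psi_x,\psi_y,\psi_{xy}$ determine $a$, and elimination of $a$ gives (\ref{sys}). The inequality $R_sT_s\ne1$ expresses the nondegeneracy of the null quadric.
\end{proof}

The kernel of $\vt$ has the basis
$$m=e_1-\la e_0,\qquad \tm=e_2-\mu e_0,\qquad k=e_3-\mu e_1-\la\tm,$$
dual to $\vt_\la,\vt_\mu,\om_3$. The bivector $m\dz k$ does not depend on $\mu$, the bivector $\tm\dz k$ does not depend on $\la$, and
\begin{equation}\label{biv}
(\tm\dz k)_\mu-(m\dz k)_\la=2\,m\dz\tm,\qquad (\tm\dz k)_\mu+(m\dz k)_\la=2\,k\dz e_0 .
\end{equation}
Put $\cR=\der_a\Gamma+\Gamma\dz\Gamma_\la$ and
$$\Psi=\cR(m,k),\qquad \Phi=\cR(\tm,k),\qquad M=\tfrac12\cR\big((m\dz k)_\la\big).$$
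Then $\Psi$ and $M$ are polynomials in $\la$ alone, and $\Phi$ has degree at most two in each of $\la,\mu$. The quartics $\Psi(\la)$ and $\tP(\mu)$ are the two halves of the Weyl tensor. The polynomial $\Phi=\tilde\Phi$ is a constant multiple of ${\rm Ric}(k,k)$, so $D$ is Einstein--Weyl iff $\Phi\equiv0$. The first Bianchi identity is
$$\cR\dz\vt_\la+\tilde\cR\dz\vt_\mu=(\der B+\tfrac12\cR_\la+\tfrac12\tilde\cR_\mu)\dz\vt .$$
Evaluating it on $(\tm,k,e_0)$, and using (\ref{biv}) and $\tilde\cR_\mu(\tm,k)=\tP_\mu-2\tilde M$, we get
\begin{equation}\label{far}
\der B(\tm,k)=2\tilde M-\tfrac12\tP_\mu .
\end{equation}

Under changes of coframe $\sigma$ transforms as a section of $\mathcal O(3,-1)$ on the null quadric. For a section $f$ of $\mathcal O(p,\tilde p)$ with conformal weight $w$ we put
$$Df=\nabla f+(wB-\tfrac p2\Gamma_\la-\tfrac{\tilde p}2\tG_\mu)f .$$
For $\sigma$ we have $(p,\tilde p,w)=(3,-1,1)$, and $D_k$ raises each of the three numbers by one.

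\begin{lemma}
The system (\ref{leaf}) is integrable iff the equations
\begin{align}
D_k\sigma&=\Psi,\label{e1}\\
\sigma\ts&=-\Phi,\label{e2}\\
D_{\tm}\sigma&=-M-\tfrac32\ts\sigma_\mu-\tfrac12\sigma\ts_\mu\label{e3}
\end{align}
and their mirror versions hold.
\end{lemma}
\begin{proof}
The differential of $\vt$ vanishes modulo (\ref{leaf}). By (\ref{str}), the differential of the second equation in (\ref{leaf}) is
\begin{equation}\label{star}
\cR+D\sigma\dz\vt_\la+\ts\,\vt_\mu\dz(\sigma_\mu\vt_\la+\sigma\om_3)\equiv0\mod\vt .
\end{equation}
Evaluate this on $(m,k)$, $(\tm,k)$ and $(m,\tm)$, and note that $\cR(m,\tm)=\frac12\Phi_\mu-M$ by (\ref{biv}).
\end{proof}

These are the Sachs and Codazzi equations of a null hypersurface without expansion.

\section{The Einstein--Weyl case}

\begin{theorem}\label{ew}
\begin{itemize}
\item[(i)] The Weyl geometry defined by a system is Einstein--Weyl iff $\sigma\ts\equiv0$. At each point it then has $\Psi=0$ or $\tP=0$.
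\item[(ii)] Every split signature Einstein--Weyl geometry with $\tP\equiv0$ is locally defined by systems with $\ts\equiv0$. They depend on one arbitrary function of four variables.
\item[(iii)] If $\sigma\equiv\ts\equiv0$, then $D$ is the Levi-Civita connection of a metric of constant curvature, and the hypersurfaces are totally geodesic. In Lorentzian signature this is the only Einstein--Weyl case.
\end{itemize}
\end{theorem}
\begin{proof}
The first claim of (i) is (\ref{e2}). If $\sigma\ts\equiv0$, then generically one factor vanishes identically. So $\Psi\tP\equiv0$ by (\ref{e1}) and continuity.

In case (iii) equations (\ref{e1})--(\ref{e3}) give $\Psi=\tP=\Phi=M=\tilde M=0$. Then $\der B=0$ by (\ref{far}) and its mirror, so $D$ preserves a conformally flat Einstein metric. In Lorentzian signature $\sigma\ts=|\sigma|^2$.

For (ii) we first show that $\tilde M=0$. For definite metrics this is a result of Calderbank \cite{cal}. Since $\Phi=\tP=0$, we have $\tilde\cR\equiv\tilde M\,\vt_\la\dz\vt_\mu$ modulo $\vt$. The Bianchi identity $\nabla\tilde\cR=\tilde\cR\dz\tG_\mu$ then says that the $1$-form $\nabla\tilde M+(2B-\tG_\mu)\tilde M$ vanishes on $k$. This form does not depend on $\la$, so it vanishes on $\tm$ too. As $\tP=0$, the planes spanned by $\tm,k$ are tangent to totally null surfaces, along which $\der\mu=\tG$ \cite{pen}. Where $\tilde M\neq0$, the form $2B-\tG_\mu$ is exact on such a surface. But by (\ref{far}) its differential there is
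$$(2\,\der B-\tilde\cR_\mu)(\tm,k)=6\tilde M .$$
Hence $\tilde M=0$.

Now let $I$ be spanned by $\vt$ and $\zeta=\der\mu-\tG$. Modulo $I$ we have $\der\zeta\equiv-\tilde\cR\equiv0$ and $\der\vt\equiv(\der\la-\Gamma)\dz\vt_\la$. So $I$ has $2$-dimensional Cauchy characteristics, and its kernel descends to a rank two distribution on a $4$-manifold. The integrable systems (\ref{leaf}) with $\ts=0$ are exactly the pullbacks of those line fields in this distribution on which $\vt_\la\neq0$. Lemma \ref{pf} finishes the proof.
\end{proof}

\section{Two families of examples}\label{ex}
\subsection{Paraboloids}
We regard real polynomials of degree at most two in $(x,y)$ as quadratic forms on $\bbR^3$.

\begin{definition}
A system is \emph{of paraboloid type} if its solutions form a $4$-dimensional submanifold $\cS$ of the space of quadratic forms with the following property. Each tangent space of $\cS$ consists of all forms vanishing at two distinct points $P,\tilde P$ of the complex projective plane, which are real or complex conjugate.
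\end{definition}

\begin{proposition}\label{par}
Every system of paraboloid type defines a Weyl geometry.
\end{proposition}
\begin{proof}
At a given point of $\cS$ choose projective coordinates in which $P,\tilde P$ lie at infinity on the two axes. Then $\psi_i\der a^i=\om_0+x\om_1+y\om_2+xy\om_3$, and these covectors are null for a metric $g$. It is split for real points and Lorentzian for conjugate ones.

Differentiating $\psi_i(P)=0$ gives $\psi_{ij}(P)=-2\psi_i(P,\partial_jP)$, with the polar form on the right. The covectors $\psi_i(P,\cdot)\,\der a^i$ span the totally null plane of $\om_1,\om_3$. So the symmetric tensor $\psi_{ij}(P)$ is a combination of $\om_1^2$, $\om_1\om_3$ and $\om_3^2$, and is trace-free. Thus $g^{ij}\psi_{ij}$ vanishes at $P$, and likewise at $\tilde P$. It is therefore tangent to $\cS$, which is (\ref{wave}).
\end{proof}

\begin{example}\label{touch}
Take two arbitrary functions $f,\tilde f$ of two variables. Let $\cS$ consist of the paraboloids $z=\psi(x,y)$ which touch the two graphs nondegenerately, over distinct points $P,\tilde P$. Differentiating $\psi(P)=f(P)$ gives $\psi_i(P)=0$, so Proposition \ref{par} applies. For Lorentzian signature take a holomorphic $f$ and its conjugate.

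The systems $z_{xx}=R(z_{xy})$, $z_{yy}=T(z_{xy})$ of \cite[Section 8.3]{hn} are also of paraboloid type, with $P,\tilde P$ on the line at infinity. For plane waves the corresponding solutions of the wave equation are known, see \cite{ward}.
\end{example}

\subsection{Moving planes}
Let $V(v,\ell)$ be a vector field on $\bbR^3\ni\ell=(\ell_0,\ell_1,\ell_2)$ depending on a time $v$. Let $\ell(v;x,y,z)$ be its integral curve with initial value $(x,y,z)$. With $\xi=(1,\xi_1,\xi_2)$ consider the surfaces
\begin{equation}\label{mov}
\xi\cdot\ell(v;x,y,z)=w ,
\end{equation}
depending on the constants $a=(v,w,\xi_1,\xi_2)$. They are planes carried back by the flow. The corresponding hypersurfaces $w=\xi\cdot\ell(v)$ of $\cS$ solve the equation $w_v=H(v,\xi,w,w_{\xi})$, where
$$H(v,\xi,w,p)=\xi\cdot V(v;\,w-p_1\xi_1-p_2\xi_2,\,p_1,\,p_2).$$
Put $\gamma=(H_{p_ip_j})$.

\begin{definition}
A system is \emph{of moving plane type} if its general solution is (\ref{mov}), where $\det\gamma\neq0$ and
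\begin{equation}\label{vf}
\deg V\le2,\qquad\text{or}\qquad V=Q(\ell)\,(\ell-\ell^*)+V_1(\ell).
\end{equation}
Here $Q$ is a scalar polynomial of degree two, $V_1$ is an affine vector field, and $\ell^*\in\bbR^3$. All coefficients are arbitrary functions of $v$.
\end{definition}

In both cases $H$ is a polynomial of degree two in $p$.

\begin{proposition}\label{pla}
Let $V$ be such that $H$ is a polynomial of degree two in $p$, with $\det\gamma\ne0$. Then (\ref{mov}) defines a Weyl geometry if, and generically only if, $V$ is as in (\ref{vf}).
\end{proposition}
\begin{proof}
The equation $w_v=H$ is the eikonal equation of a metric. The generators of the hypersurfaces are
$$k=\partial_v-H_{p_i}\partial_{\xi_i}+(H-p_iH_{p_i})\partial_w ,$$
so the linear functions of $k$ are spanned by $1$, $p_1$, $p_2$ and $\gamma(p,p)$. The sections $v={\rm const}$ have area element $|\det\gamma|^{-1/2}\der\xi_1\der\xi_2$, up to a constant. Since $w_{\xi\xi}=0$, the expansion is
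$$-\tfrac12k(\log|\det\gamma|)-H_{p_i\xi_i}-p_iH_{p_iw}.$$
It is linear in $k$ iff $\gamma_w$ is a multiple of $\gamma$. This holds in both cases of (\ref{vf}).

For the converse, $H$ being quadratic means that $\xi\cdot\partial_u^3V=0$ whenever $\xi\cdot u=0$. So $\partial^3_uV$ is parallel to $u$ for all $u$, and $\partial_u^4V=\chi(u)u$ for some $\chi$. Differentiate the last identity with respect to $u$ in an independent direction $u'$. The left side gives $4\partial_{u'}\partial_u^3V$, which is parallel to $u$. Hence $\chi=0$, and
$$V=C(\ell)\,\ell+V_2(\ell)+\text{affine terms},$$
with $C$ and $V_2$ homogeneous quadratic. The form $\frac12\gamma$ is the restriction of $wC+\xi\cdot V_2$ to $\xi^\perp$.

If $C=0$ we are done. Otherwise the condition on $\gamma_w$ says that $\xi\cdot V_2$ is a multiple of $C$ on $\xi^\perp$. Since $\det\gamma\neq0$, the conic $C=0$ is reduced. At its points $\ell$ we have $\xi\cdot V_2(\ell)=0$ whenever $\xi\cdot\ell=0$. Therefore $V_2\times\ell=C\,Y$, with $Y$ linear in $\ell$ and $Y\cdot\ell=0$. Thus $Y=-\ell^*\times\ell$ for some $\ell^*$, and $V_2+C\ell^*$ is a linear function times $\ell$. This is the second case of (\ref{vf}).
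\end{proof}

\section{The non Einstein--Weyl case}\label{non}
\subsection{Poles of the shear}
We call a root $\la_0(a)$ of $\Psi$, possibly complex, \emph{shear-free} if $\nabla_k(\la-\la_0)=0$ on $\la=\la_0$. If the root is moved to infinity, this means
\begin{equation}\label{sf}
\Gamma_2=r\om_1+t\om_3
\end{equation}
for some functions $r,t$. By (\ref{str2}) it says that the totally null distribution $\om_1=\om_3=0$ is integrable. In Lorentzian signature such a root is a shear-free congruence of null geodesics. Put
$$\Delta=\tP\,D_k\Psi-\Psi\,D_k\tP .$$

\begin{theorem}\label{gs}
Let a system define a Weyl geometry with $\Phi\neq0$ and $\Psi\neq0$. Then generically $\Psi$ has a shear-free root. More precisely:
\begin{itemize}
\item[(i)] if $\tP\neq0$ and $\Delta\equiv0$, all roots of $\Psi$ are shear-free;
\item[(ii)] otherwise $\sigma,\ts$ are rational in $(\la,\mu)$, and $\ts$ has a pole. Each of its poles is a line $\la=\la_0$, where $\la_0$ is a shear-free root of $\Psi$ whose multiplicity is at least the order of the pole.
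\end{itemize}
\end{theorem}

The proof begins by differentiating a Riccati equation twice along geodesics. This device was used for Riemannian $3$-manifolds by Kim, Nagy and Park \cite{knp}.

\begin{proof}
In case (i), $\Psi$ divides $D_k\Psi$, because $\Psi(\la)$ and $\tP(\mu)$ are coprime. This gives the claim. For (ii), apply $D_k$ twice to (\ref{e2}) and use (\ref{e1}):
$$\tP\sigma+\Psi\ts=-D_k\Phi,\qquad (D_k\tP)\sigma+(D_k\Psi)\ts=-D_k^2\Phi-2\Psi\tP .$$
If $\Delta\neq0$, these equations make $\sigma,\ts$ rational. If $\tP\equiv0$, the first one and (\ref{e2}) do so. Equations (\ref{e1})--(\ref{e3}) now hold on the whole complex quadric. Being a nonzero section of $\mathcal O(-1,3)$, $\ts$ has a pole.

Let $\ts$ have a pole of order $n\geq1$ along an irreducible curve $f=0$, taken in a suitable affine chart. By (\ref{e2}), $\sigma$ vanishes there to some order $n'\geq n$. Write (\ref{e3}) as
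$$\sigma\ts_\mu=D_{\tm}\sigma+M-\tfrac32\Phi_\mu .$$
The right side is regular along $f=0$. If $f_\mu\not\equiv0$, this forces $n'\geq n+1\geq2$. Then $f$ divides $D_k\sigma=\Psi$, which is impossible since $\Psi$ does not depend on $\mu$. So $f=\la-\la_0$. Since $D_k\ts=\tP$ has no pole, $\nabla_kf=0$ on $f=0$. Hence $f^{n'}$ divides $D_k\sigma=\Psi$.
\end{proof}

\subsection{The classification}
Theorem \ref{gs} forces one shear-free root in each half of the Weyl tensor. We now assume that there are no others.

\begin{theorem}\label{main}
Let a system define a Weyl geometry in which each of $\Psi,\tP$ has at most one shear-free root. In split signature assume that $\Psi$ and $\tP$ have four distinct roots each. In Lorentzian signature assume only that $\Psi$ is nonzero and not of Petrov type $N$. Then generically the system is point equivalent to a system of paraboloid type or of moving plane type.

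Conversely, every system of these two types defines a Weyl geometry.
\end{theorem}

The converse is contained in Propositions \ref{par} and \ref{pla}. The rest follows from the next lemma and from Propositions \ref{notwist} and \ref{twist}.

\begin{lemma}\label{nf}
Under the assumptions of Theorem \ref{main} there is generically a coframe in which $\sigma-\alpha\la^2$ and $\ts-\beta\mu^2$ are affine in $(\la,\mu)$, for some functions $\alpha,\beta$ on $\cS$, and
\begin{equation}\label{g2}
\Gamma_2=-\beta\om_1+t\om_3,\qquad \tG_2=-\alpha\om_2+\tilde t\om_3 .
\end{equation}
Either $\alpha=\beta=0$, or $\alpha\beta\neq0$ and $\sigma_\mu=\ts_\la=0$.
\end{lemma}
\begin{proof}
By Theorem \ref{ew}, $\Phi\ne0$. Not all roots are shear-free, so case (ii) of Theorem \ref{gs} and its mirror apply, and each of $\sigma,\ts$ has exactly one polar line. In split signature these lines are real, by uniqueness. We move them to $\mu=\infty$ and $\la=\infty$. Then $\sigma,\ts$ are polynomials, and (\ref{sf}) and its mirror hold. By (\ref{sf}), $D_{\tm}$ does not raise the degree in $\la$, and $D_k$ raises it by at most one.

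The orders of the two poles are $1+\deg_\mu\sigma$ and $1+\deg_\la\ts$. In split signature both are one, and in Lorentzian signature they are equal. So we may put $j=\deg_\mu\sigma=\deg_\la\ts$. By (\ref{e2}), $\deg_\la\sigma$ and $\deg_\mu\ts$ are at most $2-j$.

If $j=2$, the term $\la^2\mu$ occurs on the right of (\ref{e3}) but not on the left. So this case is impossible.

If $j=1$, the signature is Lorentzian. The coefficient of $\la^2\mu$ in (\ref{e3}) gives $|\sigma_{\la\mu}|^2=0$. So $\sigma,\ts$ are affine, and $\sigma_\mu\neq0$. By (\ref{e3}), $D_{\tm}\sigma$ has no term divisible by $\mu^2$. The coefficient of $\la\mu^2$ in
\begin{equation}\label{e1b}
D\sigma(e_3-\mu e_1)-\la D_{\tm}\sigma=\Psi
\end{equation}
is therefore $3r\sigma_\mu$. Thus $r=\tilde r=0$, and the lemma holds with $\alpha=\beta=0$.

If $j=0$, let $\alpha$ and $\beta$ be the coefficients of $\la^2$ in $\sigma(\la)$ and of $\mu^2$ in $\ts(\mu)$. Write $D\sigma=\cD\sigma+\mu\sigma\tG_2$, where $\cD\sigma$ does not depend on $\mu$. The coefficients of $\mu$ in (\ref{e3}) and (\ref{e1b}) give
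\begin{equation}\label{d01}
\cD\sigma(e_0)=(\tilde r+\beta)\sigma,\qquad \cD\sigma(e_1)=(\tilde t+\beta\la)\sigma .
\end{equation}
The top coefficient of the second equation is $(\deg\sigma-3)\,r=\beta$. This gives (\ref{g2}) if $\alpha\beta\neq0$, and also if $\alpha=\beta=0$. In Lorentzian signature $\beta=\bar\alpha$, so there is no other case. In split signature $\alpha=0$ would give $\deg\Psi\leq2$, that is a multiple root at infinity. So $\alpha\neq0$, and likewise $\beta\neq0$.
\end{proof}

By (\ref{str2}) and (\ref{g2}),
\begin{equation}\label{tw}
\der\om_3\equiv(\alpha-\beta)\,\om_{12}\mod\om_3 .
\end{equation}
So $\alpha-\beta$ is the twist of the null congruence $e_0$. It is also the Levi form of the $3$-dimensional CR or para-CR structure on the space of its rays.

\subsection{Branch $\alpha\equiv\beta$}
\begin{proposition}\label{notwist}
If $\alpha\equiv\beta$, the system is generically point equivalent to one of moving plane type.
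\end{proposition}
\begin{proof}
By (\ref{tw}), $\om_3$ is a multiple of some $\der v$. On a level set $W$ of $v$ the system (\ref{leaf}) becomes
$$\om_0+\la\om_1+\mu\om_2=0,\qquad \der\la=\Gamma+\sigma\om_1,\qquad \der\mu=\tG+\ts\om_2 .$$
By Lemma \ref{nf} the quadratic terms cancel, and the right sides are affine in $(\la,\mu)$. So the last two equations describe the parallel transport of planes for a linear connection on $W$, possibly with torsion, which preserves the direction $e_0$.

The integrability conditions are polynomial in $(\la,\mu)$, so they hold for all planes. Hence every plane in $TW$ is tangent to a surface with parallel tangent planes. These surfaces are totally geodesic, also for the symmetric part of the connection. By the classical axiom of planes, $W$ is projectively flat and the surfaces are its planes. A plane tangent to $e_0$ at one point is tangent to it everywhere. So the integral curves of $e_0$ are straight lines, any two of which are coplanar, and they all pass through one point of projective space.

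We send that point to infinity and choose flat coordinates $(w,\xi_1,\xi_2)$, depending smoothly on $v$, with $e_0$ proportional to $\partial_w$. Since $\vt(e_0)\neq0$, our hypersurfaces are graphs $w=\xi\cdot\ell(v)$. Each of them is determined by any one of its sections, so $\der\ell/\der v=V(v,\ell)$ for some $V$. The gradient of $v$ is proportional to $\partial_w$. Therefore the eikonal equation has the form $w_v=H$, with $H$ a nondegenerate quadratic polynomial in $w_\xi$. Now Proposition \ref{pla} applies.
\end{proof}

\subsection{Branch $\alpha\neq\beta$}
\begin{proposition}\label{twist}
If $\alpha\neq\beta$, the system is point equivalent to one of paraboloid type.
\end{proposition}
\begin{proof}
Here $\alpha\beta\neq0$. Translating $\la$ and $\mu$ we arrange that
$$\sigma=\alpha\la^2+\epsilon,\qquad \ts=\beta\mu^2+\tilde\epsilon .$$
We shall construct a connection on a vector bundle of rank three and prove that it is flat.

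\smallskip
{\bf The first step: derivatives along the rays.}
If a function $f$ is assigned a $1$-form $c$ as its weight, we put $f_{,i}=(\der f+fc)(e_i)$, and we assign the weight $c+c_i$ to $f_{,i}$. Weights add under multiplication. The weights of $\alpha,\beta,t,\tilde t$ are $c_0,c_0,c_2,c_1$.

The coefficients of $\la,\la^2,\la^3$ in $\cD\sigma$ are $2\alpha\Gamma_0-3\epsilon\Gamma_2$, $\der\alpha+\alpha c_0$ and $-\alpha\Gamma_2$. So (\ref{d01}) gives
$$\Gamma_0(e_0)=0,\qquad \alpha_{,0}=(\beta-\alpha)\alpha,\qquad \alpha_{,1}=\tilde t\alpha .$$
From (\ref{star}) we have
$$\cR_{12}=\cR_{03},\qquad \cR_{12}-\la\cR_{02}=\cD\sigma(e_2),\qquad \cR_{13}-\la\cR_{03}=\cD\sigma(e_3).$$
The coefficients of $\la$ and $\la^2$ in $\cR$ are $\der\Gamma_1+2\Gamma_0\dz\Gamma_2$ and $\der\Gamma_2+\Gamma_1\dz\Gamma_2$. By (\ref{str2}) the latter equals $t_{,0}+\beta t$ on $(e_0,e_3)$. Comparing $\la^3$ in the third equation and $\la^2$ in the second, we find
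$$t_{,0}=(\alpha-\beta)t,\qquad \der\Gamma_1(e_0,e_2)=\alpha t-\alpha_{,2}.$$

Let $b=\beta_{,1}/\beta-\tilde t$. The mirror of the last formula is $\der\tG_1(e_0,e_1)=-\beta b$. Equations (\ref{str2}) give the commutation rule
$$f_{,1,0}-f_{,0,1}+\beta f_{,1}=f\,\der c(e_0,e_1).$$
We apply it to $\log(\beta/\alpha)$, of weight zero, and to $\tau=t/\beta$, of weight $-\tG_1$, which has $\tau_{,0}=0$. The result is
$$b_{,0}=2(\alpha-\beta)\tilde t-3\beta b,\qquad \tau_{,1,0}=-\beta\tau_{,1}+\beta b\tau .$$
Put $Y=tb$ and $Z=t_{,1}-t\tilde t=\beta\tau_{,1}+Y$. Then $(t\tilde t)_{,0}=0$ and
\begin{equation}\label{ode}
\begin{aligned}
Y_{,0}&=(\alpha-4\beta)Y+2(\alpha-\beta)t\tilde t,\\
Z_{,0}&=(\alpha-2\beta)Z-\beta Y+2(\alpha-\beta)t\tilde t .
\end{aligned}
\end{equation}

\smallskip
{\bf The second step: a projective connection.}
Let $\Lambda=\la\Gamma_2+\mu\tG_2$ and $\Pi=\Gamma+\sigma\vt_\la-(\alpha\la-\tilde t)\vt$. Explicitly,
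$$\Pi=(\Gamma_0+\epsilon\om_1+\tilde t\om_0)+\la(\Gamma_1-\alpha\om_0+\tilde t\om_1)+\mu(\epsilon\om_3+\tilde t\om_2)+\la\Lambda .$$
The system (\ref{leaf}) is $\vt=0$, $\der\la=\Pi$, $\der\mu=\tilde\Pi$. The last two equations define a connection on a bundle of projective planes with affine coordinates $(\la,\mu)$. Put $\hd=\der_a+\Pi\dz\partial_\la+\tilde\Pi\dz\partial_\mu$. From (\ref{str}),
\begin{equation}\label{tor}
\hd\vt=E\dz\vt,\qquad E=\varphi+2\Lambda-2(t\la+\tilde t\mu)\om_3,
\end{equation}
where $\varphi=c_0-(\alpha+\beta)\om_0-\tilde t\om_1-t\om_2$.

Let $K=\hd\Pi$ and $\tilde K=\hd\tilde\Pi$. The form $\hd\Lambda$ is affine in $(\la,\mu)$. If $L$ is its linear part, then $K-\la L$ and $\tilde K-\mu L$ are affine. Integrability of (\ref{leaf}) means that $K=\vt\dz\eta$, where $\eta=\sum_{i=1}^3\eta_i\om_i$ and $\eta_i=K_{0i}$. In particular
\begin{equation}\label{div}
K_{13}=\la(\eta_3-\mu\eta_1),\qquad K_{23}=\mu(\eta_3-\la\eta_2).
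\end{equation}
As $K$ has degree at most two and no term $\mu^2$, both brackets are affine and the second does not depend on $\mu$. Therefore
$$\eta_1=h_1+h\la,\qquad \eta_2=h_2+h\mu,\qquad \eta_3=\nu+l\la+h\la\mu$$
with functions $h,h_1,h_2,\nu,l$ on $\cS$, and
$$L=h\mu\,\om_{03}+(l\la-h_1\mu)\om_{13}+(l-h_2)\mu\,\om_{23}.$$
But $L$ is its own mirror. So $h=h_1=0$ and $h_2=l-\tilde l$, that is
$$\eta=(l-\tilde l)\om_2+(\nu+l\la)\om_3,\qquad L=l\la\,\om_{13}+\tilde l\mu\,\om_{23}.$$

Apply $\hd$ to (\ref{tor}). Since $\hd^2\vt=K\dz\vt_\la+\tilde K\dz\vt_\mu$, the $2$-form
$$\Xi=\hd E-\eta\dz\vt_\la-\tilde\eta\dz\vt_\mu$$
is divisible by $\vt$. As in (\ref{div}), this implies $\partial_\la\Xi_{13}=\partial_\mu\Xi_{23}$ at $\la=\mu=0$. To the left side $2\hd\Lambda$ contributes $2l$, the last term of $E$ contributes $-2(t_{,1}+t\tilde t)$, and the terms with $\eta,\tilde\eta$ contribute $2l-\tilde l$. The right side is the mirror of the left. Hence
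\begin{equation}\label{five}
5(l-\tilde l)=2(Z-\tilde Z).
\end{equation}
Next we use the Bianchi identity
\begin{equation}\label{bia}
\hd K=K\dz\Pi_\la+\tilde K\dz\Pi_\mu .
\end{equation}
Modulo $\om_2$ its coefficient of $\la^2$ is
$$\der(l\om_{13})+(\Gamma_1-\alpha\om_0)\dz l\om_{13}\equiv l\,\Gamma_2\dz\om_{03}.$$
With the weight $2B$ for $l$, this says $l_{,0}=\alpha l$. Its mirror is $\tilde l_{,0}=\beta\tilde l$.

\smallskip
{\bf The third step: integration along a ray.}
Rescale the coframe so that all $c_i$ vanish along a given integral curve of $e_0$, with parameter $u$. Then $\alpha\beta=\kappa^2$ and $t\tilde t$ are constant on this curve. Since $\alpha\neq\beta$,
$$\alpha=\kappa\,\mathsf s/\mathsf c,\qquad \beta=\kappa\,\mathsf c/\mathsf s,\qquad \mathsf s=\sinh(\kappa u+u_0),\quad \mathsf c=\cosh(\kappa u+u_0),$$
with complex constants $\kappa\neq0$ and $u_0$. The function $l$ is a constant multiple of $\mathsf c$, and $\tilde l$ is a constant multiple of $\mathsf s$. The general solution of (\ref{ode}) is
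$$Y=\frac{2k_1\mathsf c-2t\tilde t\,(\mathsf c^2+1)}{\mathsf s^4},\qquad Z=\frac{k_1\mathsf c-2t\tilde t}{\mathsf s^4}+\frac{k_2\mathsf c}{\mathsf s^2},$$
with constants $k_1,k_2$. The formula for $\tilde Z$ is of the same kind, with $(\mathsf s,\mathsf c)$ replaced by $(i\mathsf c,i\mathsf s)$.

Identity (\ref{five}) extends to complex $u$. It shows that $Z$ has no pole where $\mathsf s=0$ and $\mathsf c=\pm1$. So $k_1=k_2=t\tilde t=0$, and $Y=Z=0$. By symmetry $\tilde Y=\tilde Z=0$. Then (\ref{five}) gives $l=\tilde l$, and so $l=\tilde l=0$. Now $K=\nu\,\vt\dz\om_3$, and (\ref{bia}) modulo $\om_3$ gives $\nu(\alpha-\beta)=0$ by (\ref{tw}). Thus $K=\tilde K=0$.

In Lorentzian signature $|t|^2=t\tilde t=0$. In split signature the coefficient of $\mu^3$ in $\tP=D_k\ts$ is
$$-\beta\tilde t-\beta_{,1}=-\beta(b+2\tilde t).$$
It is nonzero, since the root at infinity is simple, whereas $t(b+2\tilde t)=Y+2t\tilde t=0$. So in both signatures $t=0$, and likewise $\tilde t=0$.

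\smallskip
{\bf The last step.}
Put $(X_0,X_1,X_2)=X_0(1,\la,\mu)$, and add $\der\log X_0=-\frac12\varphi-\Lambda$ to the equations $\der\la=\Pi$, $\der\mu=\tilde\Pi$. The three equations are linear in $X$, so they define a connection on a real vector bundle of rank three. In Lorentzian signature its real vectors have $X_0=\bar X_0$ and $X_2=\bar X_1$.

By (\ref{tor}) the $1$-form $X_0^2\vt$, which takes values in quadratic forms, is covariantly closed. Since $K=\tilde K=0$, the curvature of the connection is a scalar $2$-form $F$. It satisfies $F\dz\vt=0$ for all $\la,\mu$, so $F=0$. In a parallel frame, therefore, $X_0^2\vt$ is the differential of a map $\psi$ from $\cS$ to quadratic forms on $\bbR^3$. This map is an immersion. Its tangent spaces consist of the forms without $X_1^2$ and $X_2^2$, that is of the forms vanishing at two points. The leaves of (\ref{leaf}) are obtained by fixing a parallel vector, with components $(1,x,y)$, and the value $z$ of $\psi$ on it.
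\end{proof}

\begin{remark}
The assumptions of Theorem \ref{main} hold in Example \ref{touch} for generic $f,\tilde f$. Indeed, if $\der x=\der y=0$ is written as $\der\la=\Pi$, $\der\mu=\tilde\Pi$, then $\sigma=\Pi_\mu(k)$. Up to a factor this is $N(U)$, where $U$ is the velocity of $\tilde P$ along $k$, and $N$ is the conormal of the line through $\tilde P$ labelled by $\la$. Here $U=-\mathsf H^{-1}N$, with $\mathsf H$ the Hessian of $\psi-\tilde f$ at $\tilde P$. Up to factors and terms with lower derivatives of $f,\tilde f$, we then have $\Psi=\tilde f'''(U,U,U)$ and $D_k\Psi=\tilde f''''(U,U,U,U)$. So for generic $4$-jets $\Psi$ has three simple finite roots, none of them shear-free, and $\alpha\neq\beta$.
\end{remark}

\begin{remark}\label{left}
The proof of Theorem \ref{main} also covers Lorentzian type $N$ when $\Delta\neq0$. We have not classified the non Einstein--Weyl geometries in the remaining cases:
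\begin{itemize}
\item one of $\Psi,\tP$ vanishes or has several shear-free roots;
\item the signature is split and one of $\Psi,\tP$ has a multiple root;
\item the signature is Lorentzian, the type is $N$, and $\Delta\equiv0$.
\end{itemize}
Systems outside the assumptions of Theorem \ref{main} do exist. For instance,
$$\psi=\sqrt{(a_0-x)^2+a_1^2}+\sqrt{(a_2-y)^2+a_3^2}$$
satisfies (\ref{wave}) for the operator $\partial_0^2+\partial_1^2-\partial_2^2-\partial_3^2-a_1^{-1}\partial_1+a_3^{-1}\partial_3$, whose conformal structure is flat.
\end{remark}

\section{Using all null directions}\label{sky}
In Newman's Lorentzian setting $(x,y)$ ranges over a whole sphere. In this situation the conclusion of Hill and Nurowski holds with no assumption on the torsion or on the Weyl tensor.

\begin{theorem}\label{global}
Let $D$ be a Lorentzian Weyl geometry in dimension four. Suppose that its entire bundle of null directions is smoothly foliated by lifts of null hypersurfaces without expansion. Then $D$ is locally the Levi-Civita connection of a metric of constant curvature, and the hypersurfaces are totally geodesic.
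\end{theorem}
\begin{proof}
On each sphere of null directions $\sigma$ is a smooth section of a complex line bundle of degree $\pm4$. That such a section must vanish somewhere is used in \cite{knp}; we count its zeros. Suppose that $\sigma\not\equiv0$ on some sphere.

Normalize null vectors to $k=(1,n)$ with $n\in S^2\subset\bbR^3$. By (\ref{e2}), $|\sigma|^2$ is the restriction of a quadratic form in $k$. By Finsler's lemma \cite{more}, a quadratic form which is nonnegative on the null cone of an indefinite form $g$ becomes positive semidefinite after adding a multiple of $g$. So $|\sigma|^2$ is a sum of squares of affine functions of $n$. Their common zeros form a proper affine subspace $\mathsf A\subset\bbR^3$, which must meet $S^2$, and $|\sigma|\geq{\rm const}\cdot{\rm dist}(n,\mathsf A)$. There are three cases.

If $\mathsf A\cap S^2$ is a circle, then $|\sigma|^2=f^2$ with $f$ affine. So $\sigma/f$ is a smooth section without zeros, which is impossible.

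If $\mathsf A\cap S^2$ consists of two points, then $\mathsf A$ is a line transversal to $S^2$. Both zeros are nondegenerate and have index $\pm1$.

If $\mathsf A\cap S^2$ is one point, then $|\sigma|\geq{\rm const}\cdot|\la|^2$ in a coordinate centred there. The index of $\sigma$ is then that of its Taylor polynomial of degree two. On small circles this is a trigonometric polynomial of degree at most two, so the index lies between $-2$ and $2$.

In the last two cases the indices cannot add up to $\pm4$. Hence $\sigma\equiv0$, and Theorem \ref{ew}(iii) applies.
\end{proof}

\end{document}
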